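\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Log-concavity of $q$-Faulhaber and $q$-Sali\'e coefficients]
{Log-Concavity of the $q$-Faulhaber and $q$-Sali\'e Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Guo, Rubey and Zeng proved that the $q$-Faulhaber polynomials $P_{m,k}$ and
  the $q$-Sali\'e polynomials $G_{m,k}$ have nonnegative symmetric
  coefficients, and left their log-concavity as an open problem. We prove that
  both families are log-concave for all $m$ and $k$. The inequalities are
  always strict, except for $G_{m,1}$, whose coefficients are all equal. For
  the companion families $Q_{m,k}$ and $H_{m,k}$, which need not be unimodal,
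  we show that the even and the odd part are unimodal.
\end{abstract}
\maketitle

\section{Introduction}
It has been known since Faulhaber (see \cite{Knuth}) that
$\sum_{k=1}^n k^{2m+1}$ is a polynomial in $n(n+1)$. The same is true of the
alternating sum $\sum_{k=1}^n(-1)^{n-k}k^{2m}$, and Gessel and Viennot
\cite{GV} interpreted the coefficients in both expansions, the Faulhaber and
the Sali\'e coefficients, by means of non-intersecting lattice paths.

Write $[k]=\frac{1-q^k}{1-q}$ and $[k]!=[1][2]\cdots[k]$. After work of
Garrett and Hummel \cite{GH}, Warnaar \cite{Warnaar} and Schlosser
\cite{Schlosser} on small exponents, Guo and Zeng \cite{GZ} studied the sums
\[
  S_{m,n}(q)=\sum_{k=1}^{n}\frac{[2k]}{[2]}[k]^{m-1}q^{\frac{m+1}{2}(n-k)},
  \qquad
  T_{m,n}(q)=\sum_{k=1}^{n}(-1)^{n-k}[k]^{m}q^{\frac{m}{2}(n-k)}.
\]
They obtained expansions
\begin{align*}
  S_{2m+1,n}(q)&=\sum_{k=0}^m(-q^n)^{m-k}\frac{[k]!}{[m+1]!}P_{m,m-k}(q)
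                 \frac{([n][n+1])^{k+1}}{[2]},\\
  T_{2m,n}(q)&=\sum_{k=1}^{m}(-q^n)^{m-k}
               \frac{G_{m,m-k}(q)}{\prod_{i=0}^{m-k}(1+q^{m-i})}([n][n+1])^k
\end{align*}
with $P_{m,k},G_{m,k}\in\Z[q]$. Similar expansions of $S_{2m,n}(q)$ and
$T_{2m-1,n}(q)$ define polynomials $Q_{m,k}$ and $H_{m,k}$, respectively.
Explicit determinants for all four families are recalled in
Theorem~\ref{thm:det}, and some values are listed in Table~\ref{t:values}.
Guo, Rubey and Zeng \cite{GRZ} extended the lattice path interpretations to
these polynomials and deduced the following result.

\begin{thm}[Guo, Rubey and Zeng]\label{thm:grz}
  For $0\le k<m$, the coefficients of $P_{m,k}$, $Q_{m,k}$, $G_{m,k}$ and
  $H_{m,k}$ are nonnegative and symmetric.
\end{thm}

\begin{table}[h]
\caption{Some coefficient sequences.\label{t:values}}
{\footnotesize
\begin{center}
\begin{tabular}{|l|r|r|r|}
\hline
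$(m,k)$   & $(4,1)$     & $(4,2)$                & $(5,2)$\\\hline
$P_{m,k}$ & $3,4,3$     & $5,13,13,5$            & $9,28,48,48,28,9$\\\hline
$G_{m,k}$ & $4,4,4$     & $10,24,24,10$          & $15,35,60,60,35,15$\\\hline
$Q_{m,k}$ & $3,2,4,2,3$ & $5,6,15,11,15,6,5$     & $9,13,33,37,61,51,61,37,33,13,9$\\\hline
$H_{m,k}$ & $4,3,4,3,4$ & $10,15,30,26,30,15,10$ & $15,24,45,57,84,78,84,57,45,24,15$\\\hline
\end{tabular}
\end{center}
}
\end{table}

A polynomial $c_0+c_1q+\dots+c_dq^d$ with positive coefficients is
\emph{log-concave} if $c_j^2\ge c_{j-1}c_{j+1}$ for $0<j<d$, and \emph{strictly
log-concave} if all these inequalities are strict. Rubey \cite{Rubey} observed
that $P_{m,k}$ seems to be log-concave, and the first open problem in
\cite[Section~4]{GRZ} is the log-concavity of $P_{m,k}$ and $G_{m,k}$. We know
of no previous solution for either family. Our main result solves the problem
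and determines all cases of equality.

\begin{thm}\label{thm:main}
  Let $0\le k<m$.
  \begin{itemize}
  \item[(i)] The polynomial $P_{m,k}$ is strictly log-concave.
  \item[(ii)] The polynomial $G_{m,k}$ is log-concave. It is strictly
    log-concave unless $k=1$ and $m\ge4$, in which case $G_{m,1}=m[m-1]$.
  \end{itemize}
\end{thm}

The usual strengthenings of log-concavity are false here. For instance,
$P_{4,1}=3+4q+3q^2$ is neither real-rooted nor ultra log-concave, and its
sequence $c_j^2-c_{j-1}c_{j+1}$, namely $9,7,9$, is not log-concave.

As noted in \cite{GRZ}, the other two families fail to be unimodal. We show
that they are \emph{unimodal with respect to parity}, in the terminology of
Xin and Zhong~\cite{XZ}.

\begin{thm}\label{thm:parity}
  Let $0\le k<m$, and let $c_0+c_1q+\dots+c_{2d}q^{2d}$ be $Q_{m,k}$ or
  $H_{m,k}$. Then $c_{j-1}\le c_{j+1}$ for $1\le j\le d$. Hence the sequences
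  $c_0,c_2,\dots$ and $c_1,c_3,\dots$ are unimodal, and so are the polynomials
  $(1+q)Q_{m,k}$ and $(1+q)H_{m,k}$.
\end{thm}

All proofs start from one recurrence, given in Section~\ref{sec:det}. For
$P_{m,k}$ its kernel is a Schur polynomial in four variables. This allows us to
use the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} and a theorem of
Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}. The latter has recently
been extended to skew Schur polynomials \cite{ND,Zhang} and to key and Schubert
polynomials \cite{NDW}. These are the closest general results we know, since
$P_{m,k}$ is a specialized skew Schur polynomial with lower and upper bounds on
the rows, but we do not use them.

The polynomial $G_{m,k}$ is presented in \cite{GRZ} as a sum of $2^k$ path
generating functions, and log-concavity does not survive addition. We therefore
construct a different model, based on sums over rectangles in $\Z^2$, and apply
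the four functions theorem of Ahlswede and Daykin \cite{AD}. Deducing
log-concavity from a correlation inequality is not a new idea. Compare the
inequality of Daykin, Daykin and Paterson \cite{DDP} and its treatment in
\cite{CPP}, and the discrete Pr\'ekopa--Leindler inequalities in \cite{HKS}.

\section{Determinants and a recurrence}\label{sec:det}
We work with two variables $x,y$ and put $E(z)=(1-xz)(1-yz)$. Throughout,
$w=(w_a)_{a\ge0}$ is one of the three sequences $h$, $p$, $\bar p$ given by
\[
  h_a=\sum_{i=0}^ax^iy^{a-i},\qquad p_a=x^a+y^a,\qquad
  \bar p_a=\begin{cases}1&\text{if $a=0$,}\\ p_a&\text{if $a\ge1$.}\end{cases}
\]
We set $h_a=0$ for $a<0$. The generating function $W(z)=\sum_{a\ge0}w_az^a$
equals $1/E$, $(2E-zE')/E$ and $(E-zE')/E$, respectively.

For a sequence of integers $N=(N_1,\dots,N_k)$, let $\mathsf M^w(N)$ be the
$k\times k$ matrix with entries
\[
  \mathsf M^w_{ij}(N)=
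  \begin{cases}
    [z^{N_i+2(j-i)}]\,W(z)E(z)^{-(i-j+1)}&\text{if $j\le i+1$,}\\
    0&\text{otherwise,}
  \end{cases}
\]
and let $D^w(N)\in\Z[x,y]$ be its determinant, with $D^w(\emptyset)=1$. We
write $|N|=N_1+\dots+N_k$, $N'=(N_2,\dots,N_k)$ and $\mathbf 1=(1,\dots,1)$.
Finally, let
\[
  N^{m,k}=(m-k-1,\,m-k,\,\dots,\,m-2),
\]
so that $(N^{m,k})'=N^{m,k-1}$. The four determinant formulas at the end of
\cite[Section~2]{GRZ} read as follows when rows and columns are numbered from
$1$.

\begin{thm}[Guo, Rubey and Zeng]\label{thm:det}
  Let $0\le k<m$ and $N=N^{m,k}$. At $(x,y)=(1,q)$ we have
  \[
    P_{m,k}(q)=D^h(N),\qquad G_{m,k}(q)=D^p(N),
  \]
  and at $(x,y)=(1,q^2)$ we have
  \begin{align*}
    Q_{m,k}(q)&=\det\bigl(\mathsf M^h(N)+q\,\mathsf M^h(N-\mathbf 1)\bigr),\\
    H_{m,k}(q)&=\det\bigl(\mathsf M^p(N)+q\,\mathsf M^p(N-\mathbf 1)\bigr).
  \end{align*}
\end{thm}

Our first step is to get rid of the value $p_0=2$.

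\begin{lem}\label{lem:conj}
  For $0\le k<m$ we have
  $D^p(N^{m,k})=\frac{m}{m-k}\,D^{\bar p}(N^{m,k})$.
\end{lem}
\begin{proof}
  For $r\ge1$, differentiating $E^{-r}$ gives
  $[z^\nu](-zE'E^{-r-1})=\frac\nu r[z^\nu]E^{-r}$. Therefore
  \[
    (\nu+r)\,[z^\nu]\frac{2E-zE'}{E^{r+1}}
    =(\nu+2r)\,[z^\nu]\frac{E-zE'}{E^{r+1}}.
  \]
  This also holds for $r=0$, as $p_\nu=\bar p_\nu$ for $\nu\ge1$. In position
  $(i,j)$ we have $r=i-j+1$ and $\nu=m-k-2-i+2j$, so that $\nu+r=m-k-1+j$ and
  $\nu+2r=m-k+i$. Hence
  \[
    \mathsf M^p_{ij}(N^{m,k})
    =\frac{m-k+i}{m-k-1+j}\,\mathsf M^{\bar p}_{ij}(N^{m,k}).
  \]
  The row and column factors telescope to $m/(m-k)$.
\end{proof}

Call $N$ \emph{admissible} if $N_i\ge0$ and $N_{i+1}\le N_i+2$ for all $i$. For
$k\ge1$ and $a\ge0$, let $F_N(a)$ be the determinant of the matrix obtained from
$\mathsf M^w(N)$ by replacing the first column with
\[
  \bigl([z^{N_i-2(i-1)-a}]\,E(z)^{-i}\bigr)_{1\le i\le k}.
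\]
Put $F_\emptyset(0)=1/w_0$ and $F_\emptyset(a)=0$ for $a>0$. The dependence on
$w$ is suppressed. By linearity in the first column,
\begin{equation}\label{eq:DF}
  D^w(N)=\sum_{a\ge0}w_aF_N(a).
\end{equation}

\begin{lem}\label{lem:rec}
  Let $N$ be admissible, $k\ge1$ and $M=N_1+1$. Then $F_N(a)=0$ for $a>N_1$,
  and for $1\le u\le M$ we have
  \begin{equation}\label{eq:rec}
    F_N(u-1)=\sum_{b=0}^{M}K_M(u,b)\,F_{N'}(b),
  \end{equation}
  where
  \begin{equation}\label{eq:K}
    K_M(u,b)=h_{M-u}w_b-w_{M+1}h_{b-u-1}
    =(xy)^{\max(b-u,0)}\,w_{\min(u,b)}\,h_{M-\max(u,b)}.
  \end{equation}
\end{lem}
\begin{proof}
  We first check the second equality in \eqref{eq:K} for $1\le u\le M$ and
  $0\le b\le M+1$. It is clear if $b\le u$. If $b>u$, only values $w_s$ with
  $s\ge1$ occur, and these have the form $\lambda x^s+\mu y^s$ with
  $\lambda,\mu\in\mathbb Q(x,y)$ independent of $s$. By linearity and symmetry
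  we may take $w_s=x^s$. After multiplication by $x-y$, both sides then become
  $x^{M+1}y^{b-u}-x^by^{M+1-u}$. In particular, $K_M(u,M+1)=0$.

  Admissibility gives $N_i-2(i-1)\le N_1$, so the first column of $F_N(a)$
  vanishes for $a>N_1$. For $k=1$, both sides of \eqref{eq:rec} equal
  $h_{M-u}$. Let $k\ge2$. The first row of $F_N(u-1)$ is
  $(h_{M-u},w_{M+1},0,\dots,0)$, and the minor of its first entry is $D^w(N')$.
  In the minor of its second entry, the first column consists of
  \[
    [z^{N_{i+1}-2i-u+1}]\,E^{-i-1}
    =\sum_{b\ge0}h_{b-u-1}\,[z^{N_{i+1}-2(i-1)-b}]\,E^{-i},\qquad 1\le i<k,
  \]
  and the other columns are those of $\mathsf M^w(N')$. Using \eqref{eq:DF} for
  $N'$, we obtain
  \[
    F_N(u-1)=\sum_{b\ge0}(h_{M-u}w_b-w_{M+1}h_{b-u-1})F_{N'}(b).
  \]
  The terms with $b>M+1$ vanish because $N_2\le M+1$, and the term with $b=M+1$
  vanishes as well.
\end{proof}

A homogeneous polynomial in $x,y$ is called \emph{positive} if every monomial of
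its degree has a positive coefficient.

\begin{lem}\label{lem:pos}
  Let $N$ be admissible and $k\ge1$.
  \begin{itemize}
  \item[(i)] For $0\le a\le N_1$, the polynomial $F_N(a)$ is symmetric,
    homogeneous of degree $|N|-a$, and positive. The same holds for $D^w(N)$,
    with degree $|N|$.
  \item[(ii)] If $k=1$ or $N_2\le N_1+1$, then $F_N(N_1)=D^w(N')$.
  \end{itemize}
\end{lem}
\begin{proof}
  The kernel $K_M(u,b)$ is symmetric and homogeneous of degree $M+b-u$, and it
  has nonnegative coefficients. Moreover, $K_M(u,0)=w_0h_{M-u}$ is positive.
  Thus (i) follows from \eqref{eq:rec} by induction on $k$, together with
  \eqref{eq:DF}. For (ii), note that $K_M(M,b)=w_b$ for $0\le b\le M$.
\end{proof}

The \emph{coefficient sequence} of a homogeneous polynomial $F(x,y)$ is
$c_j=[x^j]F$, $j\in\Z$, where $[x^j]F$ is short for $[x^j]F(x,1)$. We say that a
nonnegative sequence is \emph{strict at $j$} if $c_j^2>c_{j-1}c_{j+1}$. For a
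positive polynomial of degree $d$, this is automatic at $j=0$ and $j=d$. The
next observation will handle the equality cases for both families.

\begin{lem}\label{lem:strict}
  Let $c'$ and $e$ be nonnegative sequences, and let $c=c'+e$. Suppose that $c'$
  is strict at $j$, that $e_j>0$ and $e_j^2\ge e_{j-1}e_{j+1}$, and that
  \begin{equation}\label{eq:prop}
    c'_j\,c_{j-1}=c'_{j-1}\,c_j.
  \end{equation}
  Then $c$ is strict at $j$.
\end{lem}
\begin{proof}
  Since $c_j>0$, we may assume $c_{j-1}>0$. Put $\rho=c_j/c_{j-1}$. Then
  $c'_j=\rho c'_{j-1}$ and $e_j=\rho e_{j-1}$, and these numbers are positive.
  It follows that $c'_{j+1}<\rho c'_j$ and $e_{j+1}\le\rho e_j$, whence
  $c_{j+1}<\rho c_j$.
\end{proof}

\section{The $q$-Faulhaber coefficients}
In this section $w=h$. A homogeneous polynomial $\sum c_\alpha X^\alpha$ in any
number of variables is \emph{denormalized Lorentzian}, or \emph{DL}, if
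$\sum c_\alpha X^\alpha/\alpha!$ is Lorentzian in the sense of \cite{BH}. We
need only the following facts.

\begin{thm}[\cite{BH,HMMS}]\label{thm:lor}\leavevmode
  \begin{itemize}
  \item[(a)] Every Schur polynomial is DL.
  \item[(b)] A product of DL polynomials is DL.
  \item[(c)] If $z$ is one of the variables and $\sum_{a\ge0}f_az^a$ is DL, then
    $f_r$ and $\sum_{a\ge r}f_az^{a-r}$ are DL for each $r\ge0$.
  \item[(d)] If $\sum c_\alpha X^\alpha$ is DL of degree $d$, and $\beta$ is an
    exponent vector of degree $d-2$, then the matrix
    $(c_{\beta+\mathbf e_i+\mathbf e_j})_{i,j}$ has at most one positive
    eigenvalue. In particular, a DL polynomial in two variables has a
    log-concave coefficient sequence.
  \end{itemize}
\end{thm}

Here $\mathbf e_i$ is the $i$-th unit vector. Part (a) is
\cite[Theorem~3]{HMMS} and (b) is \cite[Corollary~3.8]{BH}. Part (c) says that
the Lorentzian property is kept under differentiation and under setting a
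variable to zero \cite[Section~2]{BH}, and (d) is the defining condition on
Hessians.

\begin{lem}\label{lem:Phi}
  For admissible $N$, the polynomial $\Phi_N(x,y,z)=\sum_aF_N(a)z^a$ is DL.
\end{lem}
\begin{proof}
  We use induction on $k$, starting from $\Phi_\emptyset=1$. Let $M=N_1+1$. For
  $0\le u,b\le M$, the Jacobi--Trudi formula gives
  \[
    s_{(M,b)/(u,0)}(x,y)=h_{M-u}h_b-h_{M+1}h_{b-u-1},
  \]
  which for $u\ge1$ is $K_M(u,b)$. Sorting the tableaux of shape $(M,M)$ with
  entries at most $4$ by their numbers of $1$'s and $4$'s, we get
  \[
    s_{(M,M)}(z,x,y,t)=\sum_{u,b=0}^{M}z^u\,s_{(M,b)/(u,0)}(x,y)\,t^{M-b}.
  \]
  By \eqref{eq:rec}, the coefficient of $t^M$ in
  $s_{(M,M)}(z,x,y,t)\,\Phi_{N'}(x,y,t)$ is therefore of the form
  $f_0(x,y)+z\Phi_N(x,y,z)$. Now apply Theorem~\ref{thm:lor}(a)--(c).
\end{proof}

Theorem~\ref{thm:main}(i) is the case $N=N^{m,k}$ of the following result.

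\begin{thm}\label{thm:h}
  If $N$ is admissible, then $D^h(N)$ is log-concave. If moreover
  $N_{i+1}\le N_i+1$ for all $i$, then it is strictly log-concave.
\end{thm}
\begin{proof}
  The case $k=0$ is trivial. Let $k\ge1$, $n=N_1$ and $d=|N|$. For
  $0\le r\le n$ put
  \[
    C_r=\sum_{a=r}^nh_{a-r}F_N(a),\qquad R_r=\sum_{a=r}^nx^{a-r}F_N(a).
  \]
  Both polynomials are positive of degree $d-r$. They are the coefficients of
  $z^{n+r}$ in $s_{(n)}(x,y,z)\Phi_N$ and in $s_{(n)}(x,z)\Phi_N$, respectively.
  By Lemma~\ref{lem:Phi} and Theorem~\ref{thm:lor}, the polynomials $C_r$, $R_r$
  and $\Psi=\sum_{r=0}^nC_rz^r$ are DL. Since $C_0=D^h(N)$, the first assertion
  follows.

  For the second assertion we use induction on $k$. By Lemma~\ref{lem:pos}(ii),
  $C_n=D^h(N')$ is strictly log-concave. Assuming that $r<n$ and that $C_{r+1}$
  is strictly log-concave, we show the same for $C_r$. Let $c$, $c'$ and $e$ be
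  the coefficient sequences of $C_r$, $C_{r+1}$ and $R_r$. As
  $C_r=yC_{r+1}+R_r$, we have $c=c'+e$.

  Suppose that $c_j^2=c_{j-1}c_{j+1}$ for some $j$ with $1\le j\le d-r-1$.
  Theorem~\ref{thm:lor}(d), applied to $\Psi$ with $\beta=(j-1,d-r-j-1,r)$,
  shows that a matrix of the form
  \[
    \begin{pmatrix}
      c_{j+1}&c_j&c'_j\\ c_j&c_{j-1}&c'_{j-1}\\ c'_j&c'_{j-1}&*
    \end{pmatrix}
  \]
  has at most one positive eigenvalue. It has exactly one, because $c_{j-1}>0$,
  and so its determinant is nonnegative. But this determinant equals
  \[
    -\frac{(c'_jc_{j-1}-c'_{j-1}c_j)^2}{c_{j-1}}.
  \]
  Hence \eqref{eq:prop} holds. Since $j\le\deg C_{r+1}$, the sequence $c'$ is
  strict at $j$, and Lemma~\ref{lem:strict} gives a contradiction.
\end{proof}

\section{The $q$-Sali\'e coefficients}
In this section $w$ is $p$ or $\bar p$. We write $\wedge$ and $\vee$ for minimum
and maximum, taken coordinatewise for vectors. We spread the coefficients of the
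polynomials $F_N(a)$ over the plane by setting
\[
  \varphi_N(A,B)=\omega(A,B)\,[x^{A\wedge B}]F_N(|A-B|),\qquad (A,B)\in\Z^2,
\]
where $\omega(A,B)=w_0$ if $A=B$, and $\omega(A,B)=1$ otherwise. Thus
$\varphi_\emptyset$ is the indicator function of the origin, and \eqref{eq:DF}
becomes
\begin{equation}\label{eq:rows}
  [x^A]D^w(N)=\sum_{B\in\Z}\varphi_N(A,B).
\end{equation}
For a finitely supported function $\varphi$ on $\Z^2$ and $M\ge1$, define
\begin{equation}\label{eq:psi}
  \psi(U,V)=\sum_{A=U-M}^{V}\ \sum_{B=V-M}^{U}\varphi(A,B),\qquad (U,V)\in\Z^2,
\end{equation}
empty sums being zero, and
\[
  (\mathcal T_M\varphi)(A,B)=\psi\bigl((A\vee B)+1,\,A\wedge B\bigr).
\]

\begin{lem}\label{lem:rect}
  If $N$ is admissible and $k\ge1$, then
  $\varphi_N=\omega\cdot\mathcal T_{N_1+1}\varphi_{N'}$.
\end{lem}
\begin{proof}
  Let $M=N_1+1$, and form $\psi$ from $\varphi_{N'}$. We must show that
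  $[x^V]F_N(u-1)=\psi(U,V)$ whenever $u=U-V\ge1$. Both sides vanish if $u>M$, so
  let $u\le M$. At $y=1$ and for $1\le b\le M$, formula \eqref{eq:K} reads
  \[
    K_M(u,b)=\bigl(x^b+x^{(b-u)\vee0}\bigr)\bigl(1+x+\dots+x^{M-(u\vee b)}\bigr).
  \]
  Consider the term $x^i$ of $F_{N'}(b)$. Associate its product with $x^b$ to
  the point $(A,B)=(i+b,i)$, and its product with $x^{(b-u)\vee0}$ to the point
  $(A,B)=(i,i+b)$.

  The first product contributes to $x^V$ in \eqref{eq:rec} exactly when
  $A\le V\le A+M-(u\vee b)$. This means $U-M\le A\le V$ and $V-M\le B$, and then
  $B\le U$ holds automatically. The second product contributes exactly when
  $A+((b-u)\vee0)\le V\le A+M-u$. This means $U-M\le A\le V$ and $B\le U$, and
  then $V-M\le B$ holds automatically. The terms with $b=0$ behave like the
  first product, with the additional factor $w_0$.

  Every point of the rectangle in \eqref{eq:psi} satisfies $|A-B|\le M$. So each
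  of these points contributes $\varphi_{N'}(A,B)$, and no other point
  contributes.
\end{proof}

Table~\ref{t:array} shows an example.

\begin{table}[h]
\caption{The array $\varphi_{(2,3)}$ for $w=\bar p$. Its row sums, multiplied
by $5/3$, are the coefficients of $G_{5,2}$.\label{t:array}}
{\footnotesize
\begin{center}
\begin{tabular}{|c|rrrrrr|r|}
\hline
$A\setminus B$&0&1&2&3&4&5&sum\\\hline
0&2&3&4&&&&9\\
1&3&6&8&4&&&21\\
2&4&8&12&8&4&&36\\
3&&4&8&12&8&4&36\\
4&&&4&8&6&3&21\\
5&&&&4&3&2&9\\\hline
\end{tabular}
\end{center}
}
\end{table}

We now describe a class of functions that $\mathcal T_M$ preserves. For
$f\colon\Z^\ell\to[0,\infty)$, put
\[
  \hat f(\xi_0,\xi_1,\dots,\xi_\ell)=f(\xi_1-\xi_0,\dots,\xi_\ell-\xi_0).
\]
We write $f\in\cL$ if
\begin{equation}\label{eq:L}
  \hat f(\xi)\hat f(\eta)\le\hat f(\xi\wedge\eta)\hat f(\xi\vee\eta)
  \qquad\text{for all }\xi,\eta\in\Z^{\ell+1}.
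\end{equation}
In the language of Murota \cite{Murota}, $\log f$ is L$^\natural$-concave. The
following properties are standard.

\begin{lem}\label{lem:L}\leavevmode
  \begin{itemize}
  \item[(a)] The class $\cL$ is closed under products, under permuting the
    variables, and under adding dummy variables.
  \item[(b)] A function $g$ of one variable is in $\cL$ if and only if it is
    log-concave without internal zeros. In this case $g(\xi_i-\xi_j)$ is in
    $\cL$ as well. In particular, $\cL$ contains the indicator functions of the
    conditions $\xi_i=c$, $\xi_i-\xi_j=c$ and $\xi_i-\xi_j\le c$.
  \item[(c)] If $f\in\cL$ is summed over one of its variables, and each sum has
    finitely many nonzero terms, then the result is in $\cL$.
  \item[(d)] If $f(A,B)$ is in $\cL$, then its restriction to a line on which
    $A$, $B$ or $A-B$ is constant is log-concave without internal zeros.
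  \end{itemize}
\end{lem}
\begin{proof}
  Part (a) is immediate. For $\ell=1$, condition \eqref{eq:L} says that
  $g(i)g(j)\le g(i+c)g(j-c)$ for $0\le c\le j-i$. This is the first claim of
  (b), and the others follow because $g(\xi_i-\xi_j)=\hat g(\xi_j,\xi_i)$.

  The four functions theorem \cite{AD}, for the chain $\Z$, states that finitely
  supported nonnegative functions with
  $f_1(s)f_2(t)\le f_3(s\wedge t)f_4(s\vee t)$ for all $s,t$ satisfy
  $\sum f_1\sum f_2\le\sum f_3\sum f_4$. To get (c), apply it to
  $\hat f(\xi,\cdot)$, $\hat f(\eta,\cdot)$, $\hat f(\xi\wedge\eta,\cdot)$ and
  $\hat f(\xi\vee\eta,\cdot)$, where $\xi,\eta\in\Z^\ell$. For (d), multiply $f$
  by the indicator function of the line and use (c) and (b).
\end{proof}

The key step is that a symmetric function stays in $\cL$ when its diagonal is
removed and the two remaining halves are glued together.

\begin{lem}\label{lem:fold}
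  Let $f\in\cL$ satisfy $f(A,B)=f(B,A)$. Then the function
  $g(A,B)=f((A\vee B)+1,A\wedge B)$ is in $\cL$.
\end{lem}
\begin{proof}
  Let $\xi=(C,A,B)$ and $\eta=(C',A',B')$, and put $C_-=C\wedge C'$ and
  $C_+=C\vee C'$. Let $\alpha\le\beta$ be the numbers $A\wedge B$ and
  $A'\wedge B'$ in increasing order, and let $\gamma\le\delta$ be the numbers
  $A\vee B$ and $A'\vee B'$ in increasing order. By Lemma~\ref{lem:L}(d), the
  sequence
  \[
    \theta(t)=\hat f(C_-,t,\alpha)\,\hat f(C_+,\delta+1,\beta+\gamma+1-t)
  \]
  is log-concave without internal zeros. Applying \eqref{eq:L} to $f$ gives
  \[
    \hat g(\xi)\hat g(\eta)\le
    \hat f(C_-,\gamma+1,\alpha)\,\hat f(C_+,\delta+1,\beta)=\theta(\gamma+1).
  \]

  The four numbers $A\wedge A'$, $B\wedge B'$, $A\vee A'$, $B\vee B'$ are a
  rearrangement of $\alpha,\beta,\gamma,\delta$. The smaller of the first two is
  $\alpha$, and the larger of the last two is $\delta$. Let $\mu$ be the larger
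  of the first two. Then $\mu\in\{\beta,\gamma\}$ and $\mu\le\gamma$, and the
  remaining number is $\beta+\gamma-\mu$. Consequently
  \[
    \hat g(\xi\wedge\eta)\hat g(\xi\vee\eta)=\theta(\mu+1).
  \]
  If $\mu=\gamma$, we are done. Otherwise $\mu=\beta<\gamma$. Using the symmetry
  of $f$ and \eqref{eq:L} once more, we find
  \begin{align*}
    \theta(\gamma+1)&=\hat f(C_-,\gamma+1,\alpha)\,\hat f(C_+,\beta,\delta+1)\\
    &\le\hat f(C_-,\beta,\alpha)\,\hat f(C_+,\gamma+1,\delta+1)=\theta(\beta).
  \end{align*}
  Since $\beta<\beta+1<\gamma+1$, log-concavity yields
  $\theta(\beta+1)\ge\theta(\beta)\wedge\theta(\gamma+1)=\theta(\gamma+1)$.
\end{proof}

Let $\cL_d^{\rm sym}$ be the set of finitely supported $\varphi\in\cL$ on $\Z^2$
with
\[
  \varphi(A,B)=\varphi(B,A)=\varphi(d-A,d-B).
\]

\begin{lem}\label{lem:T}
  The operator $\mathcal T_M$ maps $\cL_d^{\rm sym}$ into
  $\cL_{d+M-1}^{\rm sym}$.
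\end{lem}
\begin{proof}
  Let $\varphi\in\cL_d^{\rm sym}$. The rectangle in \eqref{eq:psi} is described
  by four inequalities on differences of the variables $U,V,A,B$. So
  $\psi\in\cL$ by Lemma~\ref{lem:L}(a)--(c), and $\psi$ is finitely supported.
  Exchanging $A$ and $B$ gives $\psi(U,V)=\psi(V,U)$. Hence
  $\mathcal T_M\varphi\in\cL$ by Lemma~\ref{lem:fold}.

  Substituting $(d-A,d-B)$ for $(A,B)$ in \eqref{eq:psi} gives
  $\psi(d+M-U,d+M-V)=\psi(V,U)$. With $U=A\wedge B$ and $V=(A\vee B)+1$, this is
  the required central symmetry of $\mathcal T_M\varphi$.
\end{proof}

By Lemma~\ref{lem:conj}, the next result implies Theorem~\ref{thm:main}(ii) for
$k\ge2$. The remaining cases are $G_{m,0}=1$ and $G_{m,1}=m[m-1]$, the latter
because $D^p(m-2)=\sum_ap_ah_{m-2-a}=mh_{m-2}$.

\begin{thm}\label{thm:pbar}
  If $N$ is admissible, then $D^{\bar p}(N)$ is log-concave. If $N=N^{m,k}$ with
  $2\le k<m$, then it is strictly log-concave.
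\end{thm}
\begin{proof}
  For $w=\bar p$ we have $\omega=1$. Since
  $\varphi_\emptyset\in\cL_0^{\rm sym}$, Lemmas~\ref{lem:rect} and~\ref{lem:T}
  show that $\varphi_N\in\cL$. The first assertion now follows from
  \eqref{eq:rows} and Lemma~\ref{lem:L}(b),(c).

  For the second assertion we use induction on $k\ge2$. Put $n=m-k-1$ and
  $d=|N|=kn+\binom k2\ge2n+1$. By symmetry it suffices to prove strictness at an
  index $j$ with $d/2\le j\le d-1$. Note that $j\ge n+1$. Define
  \[
    e^{v}_A=\varphi_N(A,A-v),\qquad c^{v}_A=\sum_{v'\le v}e^{v'}_A.
  \]
  By Lemma~\ref{lem:pos}(i), we have $e^v_A>0$ if and only if $|v|\le n$ and
  $v\vee0\le A\le d+(v\wedge0)$. By \eqref{eq:rows} and
  Lemma~\ref{lem:pos}(ii), $c^{n}$ and $c^{-n}$ are the coefficient sequences of
  $D^{\bar p}(N)$ and $D^{\bar p}(N')$, respectively. The function
  \[
    \Gamma(A,B_0)=\sum_{B\ge B_0}\varphi_N(A,B)
  \]
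  is in $\cL$, and $c^v_A=\Gamma(A,A-v)$. Thus all the sequences $e^v$ and $c^v$
  are log-concave.

  Let $v_0=(j-d)\vee(-n)$. We claim that $c^{v_0}$ is strict at $j$. If
  $j-d\ge-n$, then $c^{v_0}_j>0=c^{v_0}_{j+1}$. This case always occurs for
  $k=2$, where $d=2n+1$. Otherwise $k\ge3$, $v_0=-n$ and $j<d-n=|N'|$, and the
  claim is the induction hypothesis for $N'=N^{m,k-1}$.

  Now let $v_0<v\le n$, so that $e^v_j>0$, and suppose that $c'=c^{v-1}$ is
  strict at $j$. Put $c=c^v=c'+e^v$ and $B=j-v$. Apply \eqref{eq:L} to $\Gamma$,
  first with $\xi=(0,j+1,B+1)$ and $\eta=(1,j,B+1)$, then with $\xi=(0,j,B+1)$
  and $\eta=(1,j,B)$. This gives
  \[
    c_{j+1}c'_{j-1}\le c_jc'_j\qquad\text{and}\qquad c'_jc_{j-1}\le c_jc'_{j-1}.
  \]
  If $c_j^2=c_{j-1}c_{j+1}$, then multiplying the first inequality by
  $c_{j-1}/c_j$ reverses the second. So \eqref{eq:prop} holds, contradicting
  Lemma~\ref{lem:strict}. Hence $c^v$ is strict at $j$, and by induction on $v$
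  so is $c^n$.
\end{proof}

\section{Unimodality with respect to parity}
For the other two families we need sequences $N$ other than $N^{m,k}$, to which
Lemma~\ref{lem:conj} does not apply.

\begin{lem}\label{lem:uni}
  If $N$ is admissible, then $D^h(N)$ and $D^p(N)$ are unimodal.
\end{lem}
\begin{proof}
  For $D^h(N)$ this follows from Theorem~\ref{thm:h}. For $w=p$ we have
  $\omega=1+\chi$, where $\chi$ is the indicator function of $A=B$.
  Multiplication by $\chi$ preserves each set $\cL_d^{\rm sym}$. By
  Lemmas~\ref{lem:rect} and~\ref{lem:T}, $\varphi_N$ is therefore a sum of $2^k$
  members of $\cL_{|N|}^{\rm sym}$. The row sums of each member form a
  log-concave sequence without internal zeros that is symmetric about $|N|/2$.
  Such sequences are weakly increasing up to $|N|/2$, and hence so is their sum
  \eqref{eq:rows}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
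  Let $N=N^{m,k}$, and take $w=h$ for $Q_{m,k}$ and $w=p$ for $H_{m,k}$.
  Expanding the determinant in Theorem~\ref{thm:det} by linearity in the rows,
  we see that our polynomial is
  \[
    \sum_{\varepsilon\in\{0,1\}^k}q^{|\varepsilon|}\,
    D^w(N-\varepsilon)\Big|_{x=1,\ y=q^2}.
  \]
  The sequence $N-\varepsilon$ is admissible unless $N_1=0$ and
  $\varepsilon_1=1$. In that case the first column of
  $\mathsf M^w(N-\varepsilon)$ is zero. In particular, $d=|N|$. By
  Lemmas~\ref{lem:pos} and~\ref{lem:uni}, each nonzero summand is supported on
  the exponents $|\varepsilon|,|\varepsilon|+2,\dots,2d-|\varepsilon|$, and along
  these exponents it is unimodal and symmetric about $d$. So each summand
  satisfies $c_{j-1}\le c_{j+1}$ for $j\le d$, and so does the sum.

  Finally, the coefficients of $q^{j+1}$ and $q^j$ in the product with $1+q$
  differ by $c_{j+1}-c_{j-1}$.
\end{proof}

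\begin{rmk}
  The factor $1+q$ cannot be omitted for $k=1$ and any $m\ge3$. Indeed, the
  coefficients of $Q_{m,1}$ begin with $m-1$, $m-2$, $2m-4$, and those of
  $H_{m,1}$ alternate between $m$ and $m-1$.
\end{rmk}

\section{Open problems}
Two questions on $Q_{m,k}$ and $H_{m,k}$ remain. First, their even and odd parts
are log-concave in the examples of Table~\ref{t:values}. We have not been able
to prove this in general, since the argument for Theorem~\ref{thm:parity} adds
up many log-concave sequences.

Second, the failure of unimodality may be confined to small parameters. The
value of $Q_{5,3}$ given in \cite{GZ} has coefficients
\[
  14,\ 28,\ 84,\ 116,\ 202,\ 211,\ 265,\ 211,\ 202,\ 116,\ 84,\ 28,\ 14,
\]
which are unimodal, though not log-concave. Are $Q_{m,k}$ and $H_{m,k}$ unimodal
whenever $k\ge3$ and $m\ge5$?

It would also be desirable to prove Theorem~\ref{thm:main} by an injection on
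pairs of the path families of \cite{GRZ}.

\section{Epilogue}
The rectangles in \eqref{eq:psi} have a simple origin, which the proofs do not
use. For $xy=1$, the kernel \eqref{eq:K} is, up to a factor, a Green's function
of the difference operator $f(u+1)-(x+y)f(u)+f(u-1)$. The left boundary is
absorbing for $w=h$ and reflecting for $w=p$. When the exponent of $x$ is taken
as a second coordinate, the operator becomes a discrete wave operator. Unfolding
the reflecting boundary then turns the kernel into the indicator function of a
rectangle with sides along the two characteristic directions. The one obstacle
is the weight $p_0=2$ on the mirror, which is not log-concave, and
Lemma~\ref{lem:conj} removes it.

\end{document}
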